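\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\G}{\Gamma}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ga}{\mathsf{a}}
\newcommand{\gb}{\mathsf{b}}
\newcommand{\gu}{\mathsf{u}}
\newcommand{\gv}{\mathsf{v}}
\newcommand{\gz}{\mathsf{z}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lead}{lead}

\title[Rank instability of $\FF_2\times\ZZ$, braid groups and torus knot groups]{Instability in the rank metric of $\FF_2\times\ZZ$, braid groups and torus knot groups}
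\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\FF_2\times\ZZ$ is not stable in the rank metric over any field, even if the approximate solutions are required to be permutation matrices. The same holds for the braid groups on three or more strands, for torus knot groups, and for the virtually special groups and the groups of irreducible $3$-manifolds with toroidal boundary that contain $\FF_2\times\ZZ$. Over an infinite field, a single commutator of rank one can force a correction of rank linear in the size of the matrices. The obstruction is a filtration carried by every exact solution, which we show to be incompatible with dimension expansion.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\G=\langle S\,|\,\mathcal R\rangle$ be a finitely presented group and let $k$ be a field. We measure the distance between two square matrices by the rank of their difference, after padding the smaller one with zeros. The group $\G$ is \emph{rank-stable} over $k$ if for every $\varepsilon>0$ there is $\eta>0$ with the following property. Whenever $A=(A_s)\in\GL_n(k)^S$ satisfies
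$$
\rk\big(w(A)-\Id\big)\leq\eta n\qquad\text{for all }w\in\mathcal R,
$$
there is a representation $\rho:\G\to\GL_{n'}(k)$, for some $n'$, with $\rk(A_s-\rho(s))\leq\varepsilon n$ for all $s\in S$. This notion was introduced by Elek and Grabowski \cite{EG} for unitary matrices $A_s$. Bauer, Blachar and Greenfeld \cite{BBG} developed it for arbitrary fields and for finitely presented algebras. It is the stability notion that goes with the linear sofic groups of \cite{AP2}.

For other metrics, commutation relations are rather well understood. Almost commuting permutations are close to commuting ones in the Hamming distance \cite{AP1}. On the other hand, Ioana \cite{I1} discovered that $\FF_2\times\ZZ$, where $\FF_2$ is the free group of rank two, is not stable in permutations. He proved the same for braid groups and for many other products. For unitary matrices with the normalized Hilbert--Schmidt norm, $\FF_2\times\ZZ$ is stable \cite{HS} while $\FF_2\times\FF_2$ is not \cite{I2}. So the answer for $\FF_2\times\ZZ$ depends on the metric.

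In the rank metric, Elek and Grabowski \cite{EG} showed that almost commuting unitary matrices are close to commuting matrices, and that Abels' solvable groups are unstable. In \cite{BBG} it is shown that finite-dimensional associative algebras are stable, that many Lie algebras are not, and that stability is preserved by free products. A uniform variant is studied in \cite{Ba}. Referring to Ioana's theorems, the authors of \cite{BBG} raise the problem of finding finitely presented, residually finite, rank-stable groups (or algebras) whose direct product (or tensor product) is not rank-stable. To our knowledge, the case of $\FF_2\times\ZZ$, that is, of the two equations
\begin{equation}\label{eq:main}
XZ=ZX,\qquad YZ=ZY,
\end{equation}
has not been decided. It does not follow from \cite{I1}, since permutations that are far from every solution in permutations could still be close to a solution in matrices. In this paper we show that (\ref{eq:main}) is unstable over every field, and we extend this to several large families of groups.

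Let us describe the contents. In Section \ref{sec:prelim} we attach to a solution of (\ref{eq:main}) the filtration by kernels of polynomials in $Z$. It is preserved by $X$ and $Y$, and $Z$ is a scalar on each graded piece. If $Z$ is close to a matrix with small eigenspaces, the steps of the filtration are small, so there are invariant subspaces of nearly every dimension. Our task is then to build approximate solutions for which such subspaces cannot exist, even approximately.

In Section \ref{sec:rank-one} we do this with the subspace designs of Guruswami and Kopparty \cite{GK}. The argument is elementary, and the error in the equations is the smallest possible.

\begin{theorem}\label{thm:rank-one}
Let $k$ be an infinite field and let $n$ be a positive multiple of $88$. There are nilpotent $n\times n$ matrices $X,Y,Z$ over $k$ with
$$
XZ=ZX,\qquad \rk(YZ-ZY)=1,
$$
such that every solution $(X',Y',Z')$ of (\ref{eq:main}), of any size and over any extension of $k$, satisfies
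$$
\max\big\{\rk(X-X'),\ \rk(Y-Y'),\ \rk(Z-Z')\big\}\geq \frac{n}{21120}.
$$
\end{theorem}

Section \ref{sec:perm} gives a second construction, based on the monotone expanders of Bourgain and Yehudayoff \cite{BY}. It produces permutations of $n$ points that satisfy (\ref{eq:main}) outside $O(\sqrt n)$ points and stay at distance at least $cn$ from every solution over every field (Theorem \ref{thm:perm}). The solution is even allowed to live on an arbitrarily larger space, and is compared with the permutations only on the original one. We call a group \emph{strongly unstable} if it has approximate actions of this kind (Definition \ref{def:strong}). A finitely presented strongly unstable group is not rank-stable over any field, nor stable in the unitary sense of \cite{EG}.

In Section \ref{sec:groups} we transfer these permutations to other groups, and we arrive at our main result.

\begin{theorem}\label{thm:main}
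The following groups are strongly unstable.
\begin{enumerate}
\item The products $\Sigma\times\Lambda$, where $\Sigma$ has a finite index subgroup mapping onto $\FF_2$ and $\Lambda$ has a finite index subgroup mapping onto $\ZZ$. In particular, $\FF_2\times\ZZ$ and $\FF_2\times\FF_2$.
\item The torus knot groups $\langle x,y\,|\,x^p=y^q\rangle$, with $p,q\geq2$ coprime, and the braid groups $B_l$, $l\geq3$.
\item Every finitely generated group that contains $\FF_2\times\ZZ$ and has a finite index subgroup that embeds in a right-angled Artin group.
\item The group $\pi_1(M)$, for every compact orientable irreducible $3$-manifold $M$ with empty or toroidal boundary such that $\pi_1(M)$ contains $\FF_2\times\ZZ$.
\end{enumerate}
\end{theorem}

Free groups and free algebras have no relations, so they are rank-stable. Hence $\FF_2\times\ZZ$ and $k\langle x,y\rangle\otimes k[z]$ solve the problem of \cite{BBG} over every field. Item (4) includes the groups of all cable knots and all composite knots.

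We close this introduction with the limits of the method. Over a finite field we obtain an error of rank $O(\sqrt n)$, and we do not know whether bounded rank is possible. Also, the obstruction needs an element centralizing a non-abelian free group. It says nothing about abelian groups or hyperbolic knot groups.

\section{Approximate and exact solutions}\label{sec:prelim}

\subsection{Comparison of operators}

All vector spaces are finite-dimensional. Given $V\subset V'$, $T\in\End(V)$ and $T'\in\End(V')$, we put
$$
\delta(T,T')=\rk\big(T'|_V-T:V\to V'\big).
$$
This is at most the rank distance between $T$ and $T'$ used in the introduction. It does not change under field extensions, and it does not increase if $V$ is replaced by a $T$-invariant subspace.

\begin{lemma}\label{lem:words}
Both $\delta(T_1+T_2,T_1'+T_2')$ and $\delta(T_1T_2,T_1'T_2')$ are at most $\delta(T_1,T_1')+\delta(T_2,T_2')$. For invertible operators, $\delta(T^{-1},T'^{-1})=\delta(T,T')$.
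\end{lemma}

\begin{proof}
The case of sums is clear. For the other two, use
\begin{align*}
T_1'T_2'|_V-T_1T_2&=T_1'\,(T_2'|_V-T_2)+(T_1'|_V-T_1)\,T_2,\\
T'^{-1}|_V-T^{-1}&=-T'^{-1}\,(T'|_V-T)\,T^{-1}.\qedhere
\end{align*}
\end{proof}

An \emph{asymptotic action} of a group $\G$ is a sequence of maps $\sigma_N:\G\to\Sym(\Xi_N)$, with $\Xi_N$ finite, such that for all $g,g'\in\G$ the permutations $\sigma_N(gg')$ and $\sigma_N(g)\sigma_N(g')$ agree outside $o(|\Xi_N|)$ points. We identify a permutation of $\Xi$ with the corresponding operator on $k^\Xi$.

\begin{definition}\label{def:strong}
The group $\G$ is \emph{strongly unstable} if there are an asymptotic action $(\sigma_N)$, a finite set $E\subset\G$ and a constant $c>0$ such that
$$
\max_{g\in E}\ \delta\big(\sigma_N(g),\rho(g)\big)\geq c\,|\Xi_N|
$$
for every $N$, every field $k$, and every representation $\rho$ of $\G$ on a $k$-vector space containing $k^{\Xi_N}$.
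\end{definition}

\begin{proposition}
A finitely presented strongly unstable group is not rank-stable over any field, even if the matrices $A_s$ are restricted to be permutation matrices.
\end{proposition}

\begin{proof}
Let $n=|\Xi_N|$ and $A_s=\sigma_N(s)$. If a word $w$ represents $g\in\G$, then $\rk(w(A)-\sigma_N(g))=o(n)$. In particular the relations hold up to rank $o(n)$. Stability would give representations $\rho_N$, of dimension $n'$, with $\rk(A_s-\rho_N(s))=o(n)$. If $n'<n$, then $n-n'=o(n)$ because $A_s$ is invertible, and we add to $\rho_N$ a trivial summand of dimension $n-n'$. In either case $\delta(A_s,\rho_N(s))=o(n)$. By Lemma \ref{lem:words}, $\delta(\sigma_N(g),\rho_N(g))=o(n)$ for every $g$, contrary to Definition \ref{def:strong}.
\end{proof}

\begin{remark}
Taking $\rho$ to be a permutation representation, we see that a strongly unstable group is not very flexibly stable in permutations, in the sense of \cite{I1}. Thus Theorem \ref{thm:main} contains the examples of \cite[Corollary B]{I1}.
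\end{remark}

\subsection{The kernel filtration}

Assume that $k$ is algebraically closed. Let $Z'\in\End(V')$ have characteristic polynomial $\prod_{i=1}^{n'}(t-\lambda_i)$. The \emph{kernel filtration} of $Z'$ is
$$
0=F_0\subset F_1\subset\ldots\subset F_{n'}=V',\qquad F_i=\ker\prod_{j\leq i}(Z'-\lambda_j).
$$
For an operator $Z$, we denote by $\kappa(Z)$ the largest dimension of an eigenspace.

\begin{lemma}\label{lem:filtration}
The kernel filtration has the following properties.
\begin{enumerate}
\item Each $F_i$ is invariant under every operator commuting with $Z'$.
\item If $V\subset V'$ and $Z\in\End(V)$, then
$$
\dim(F_i\cap V)-\dim(F_{i-1}\cap V)\leq\delta(Z,Z')+\kappa(Z).
$$
\item If $Q_1,Q_2\subset V'$ are $Z'$-invariant, then
$$
\dim\big(F_i\cap(Q_1+Q_2)\big)\leq\dim(F_i\cap Q_1)+\dim(F_i\cap Q_2).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is clear. For (2), let $K=\ker(Z'|_V-Z)$, which has codimension $\delta(Z,Z')$ in $V$. The operator $Z-\lambda_i$ sends $F_i\cap K$ into $F_{i-1}\cap V$, and its kernel has dimension at most $\kappa(Z)$.

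For (3), write $F_i=\ker p(Z')$. For a $Z'$-invariant subspace $Q$ we have $\dim(F_i\cap Q)=\dim Q/p(Z')Q$. The surjection $Q_1\oplus Q_2\to Q_1+Q_2$ induces a surjection between these cokernels.
\end{proof}

\section{A commutator of rank one}\label{sec:rank-one}

Throughout this section $k$ is infinite and $n=22m$, where $m$ is a multiple of $4$. Let $\cP_l$ be the space of polynomials in $t$ of degree less than $l$. Fix $\theta\in k^*$ whose order is infinite or at least $10m$, and for $1\leq j\leq10$ define
$$
p_j(t)=\prod_{i=0}^{m-1}\big(t-\theta^{(j-1)m+i}\big),\qquad H_j=p_j\,\cP_m\subset\cP_{2m}.
$$
The $p_j$ are pairwise coprime of degree $m$, so
\begin{equation}\label{eq:compl}
H_i\oplus H_j=\cP_{2m}\qquad\text{for }i\neq j.
\end{equation}

\subsection{A subspace design}

The next lemma is a case of the folded Wronskian bound of Guruswami and Kopparty \cite{GK}, which Forbes and Guruswami \cite{FG} applied to dimension expanders. We include the proof, which is valid over any extension of $k$.

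\begin{lemma}\label{lem:design}
If $U\subset\cP_{2m}$ is a subspace of dimension $w\leq m/2$, then
$$
\sum_{j=1}^{10}\dim(U\cap H_j)\leq4w.
$$
\end{lemma}

\begin{proof}
We may assume $w\geq1$. For a basis $f_1,\ldots,f_w$ of $U$, let
$$
D(t)=\det\big(f_l(\theta^it)\big)_{0\leq i<w,\ 1\leq l\leq w}.
$$
A change of basis multiplies $D$ by a non-zero constant, and $\deg D\leq w(2m-1)$. Take the $f_l$ monic with distinct degrees $d_l$. Then the coefficient of $t^{d_1+\cdots+d_w}$ is the Vandermonde determinant of the distinct elements $\theta^{d_l}$, so $D\neq0$.

Now fix $j$ and take a basis of $U$ that extends a basis of $U\cap H_j$. For $0\leq s\leq m-w$, the columns coming from $U\cap H_j$ vanish at $t=\theta^{(j-1)m+s}$. Hence $D$ vanishes there to order at least $\dim(U\cap H_j)$. These points are distinct for distinct pairs $(j,s)$, and therefore
$$
(m-w+1)\sum_j\dim(U\cap H_j)\leq w(2m-1).
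$$
As $m-w+1>m/2$, the claim follows.
\end{proof}

\subsection{The matrices}

Let $R=k[t]/(t^{2m})$, identified with $\cP_{2m}$, and let $P:R\to R$ delete the terms of degree at least $m$. We consider the $n$-dimensional space
$$
V=R\,e_0\oplus R\,e_1\oplus\cdots\oplus R\,e_{10}.
$$
Let $Z$ be multiplication by $t$. For $f\in R$, set
\begin{align*}
X(fe_0)&=0,& X(fe_j)&=p_jf\,e_0\quad(1\leq j\leq10),\\
Y(fe_0)&=P(f)\,e_1,& Y(fe_j)&=f\,e_{j+1}\quad(1\leq j\leq10),
\end{align*}
where $e_{11}=0$. The three operators are nilpotent, and $X$ commutes with $Z$ because it is $R$-linear. If $f_{m-1}$ is the coefficient of $t^{m-1}$ in $f$, then $P(tf)-tP(f)=-f_{m-1}t^m$. So $YZ-ZY$ has rank one.

We identify $Re_0$ with $R$. Each $p_j$ is a unit of $R$, so $\im X=R$. Hence
\begin{equation}\label{eq:image}
\im(XY^jX)=H_j\qquad(1\leq j\leq10).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:rank-one}]
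Extend scalars to an algebraically closed field. After padding with zeros, all six matrices act on one space $V'\supset V$. The equations (\ref{eq:main}) for $X',Y',Z'$ and the equality (\ref{eq:image}) remain valid. Let $e$ be the largest of the three ranks in the statement. We must show that $e\geq m/960$, so we may assume $e\leq m/4$.

Let $F$ be the first term of the kernel filtration of $Z'$ such that $w=\dim(F\cap R)\geq m/4$. As $\kappa(Z|_R)=1$, Lemma \ref{lem:filtration}(2) gives $w\leq(m/4-1)+(e+1)\leq m/2$. Put $w_j=\dim(F\cap H_j)$. Lemma \ref{lem:design}, applied to $U=F\cap R$, yields
\begin{equation}\label{eq:upper}
w_1+\cdots+w_{10}\leq4w.
\end{equation}

Next, let $H_j'=\im(X'Y'^jX')$, which is $Z'$-invariant. By Lemma \ref{lem:words}, the image $I_j$ of $XY^jX-X'Y'^jX'$ has dimension at most $12e$. Moreover, $H_j\subset H_j'+I_j$ and $H_j'\subset H_j+I_j$. For $i\neq j$, (\ref{eq:compl}) and Lemma \ref{lem:filtration}(3) give
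\begin{align*}
w=\dim\big(F\cap(H_i+H_j)\big)&\leq\dim\big(F\cap(H_i'+H_j')\big)+24e\\
&\leq\dim(F\cap H_i')+\dim(F\cap H_j')+24e\\
&\leq w_i+w_j+48e.
\end{align*}
Add these inequalities for the five pairs $(1,2),(3,4),\ldots,(9,10)$ and use (\ref{eq:upper}). We obtain $5w\leq4w+240e$. Hence $e\geq w/240\geq m/960=n/21120$.
\end{proof}

\section{Permutations far from every solution}\label{sec:perm}

We now build a dimension expander that almost commutes with a permutation having long cycles. The combination of an expander with a set that is almost invariant under a commuting permutation goes back to Ioana \cite{I1}. In order to exclude linear corrections, we need the expander to respect a total order as well.

\subsection{A monotone expander with an approximate symmetry}

Let $[N]=\{0,\ldots,N-1\}$, with its usual order and with addition modulo $N$. For a partial map $f$ and a set $S$, we write $f(S)$ for the image of the part of $S$ on which $f$ is defined.

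\begin{theorem}[Bourgain--Yehudayoff \cite{BY}]\label{thm:BY}
There are constants $d\geq1$ and $0<h\leq1$ such that, for arbitrarily large $N$, there exist strictly increasing partial maps $\psi_1,\ldots,\psi_d$ from $[N]$ to $[N]$ with
$$
|\psi_1(S)\cup\cdots\cup\psi_d(S)|\geq(1+h)|S|\qquad\text{whenever }|S|\leq N/2.
$$
\end{theorem}

From now on, $N$ is one of these integers. We add the inverses $\psi_j^{-1}$ to the list and keep the notation $d$ for its length. Since $|\psi(S)\setminus S|=|\psi^{-1}(S^c)\setminus S^c|$, every $S\subset[N]$ then satisfies
\begin{equation}\label{eq:base}
\sum_{j=1}^d|\psi_j(S)\setminus S|\geq h\min\{|S|,N-|S|\}.
\end{equation}

Let $\Omega=[N]\times[N]$, ordered lexicographically with the first coordinate dominant. It carries the permutations
$$
z(x,y)=(x,y+1),\qquad u(x,y)=(x+1,y),\qquad v(x,y)=(x,y+x).
$$
Here $z$ commutes with $u$ and $v$, and $[v,u]=vuv^{-1}u^{-1}=z$.

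Put $r=d+2$. We define permutations $\pi_j$ of $\Omega$ and subsets $D_j\subset\Omega$, for $1\leq j\leq r$, as follows.
\begin{itemize}
\item For $j\leq d$, extend $\psi_j$ to a permutation $\hat\psi_j$ of $[N]$. Let $\pi_j(x,y)=(\hat\psi_j(x),y)$, and let $D_j$ be the set of $(x,y)$ with $x$ in the domain of $\psi_j$.
\item Let $\pi_{d+1}=\pi_{d+2}=v$. Let $D_{d+1}$ be the set where $x+y<N$ as integers, and let $D_{d+2}$ be its complement.
\end{itemize}
Each $\pi_j$ commutes with $z$, and each partial map $f_j=\pi_j|_{D_j}$ is strictly increasing. For $S\subset\Omega$, write $\mu(S)=\min\{|S|,N^2-|S|\}$.

\begin{proposition}\label{prop:sets}
For every $S\subset\Omega$ we have $\sum_{j=1}^r|f_j(S)\setminus S|\geq\frac h3\,\mu(S)$.
\end{proposition}

\begin{proof}
The sum equals $b_1+b_2$, where $b_1=\sum_{j\leq d}|f_j(S)\setminus S|$ and $b_2=|v(S)\setminus S|$. Define
$$
S_y=\{x\,|\,(x,y)\in S\},\qquad L=\{y\,|\,|S_y|>N/2\},\qquad S^\circ=[N]\times L.
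$$
Applying (\ref{eq:base}) to each $S_y$, we get
$$
|S\,\triangle\,S^\circ|=\sum_y\min\{|S_y|,N-|S_y|\}\leq b_1/h.
$$
On the other hand,
$$
|v(S^\circ)\setminus S^\circ|=\sum_{x\in[N]}|(L+x)\setminus L|=|L|\,(N-|L|)\geq\tfrac12\,\mu(S^\circ).
$$
The set $v(S^\circ)\setminus S^\circ$ is covered by $v(S)\setminus S$, $v(S^\circ\setminus S)$ and $S\setminus S^\circ$, so its size is at most $b_2+|S\,\triangle\,S^\circ|$. Therefore
$$
\mu(S)\leq\mu(S^\circ)+|S\,\triangle\,S^\circ|\leq2b_2+3b_1/h\leq3(b_1+b_2)/h.\qedhere
$$
\end{proof}

Let $V_0$ be a vector space, over any field, with a basis $(\xi_\omega)_{\omega\in\Omega}$. Define $T_j\in\End(V_0)$ by $T_j\xi_\omega=\xi_{f_j(\omega)}$ if $\omega\in D_j$, and $T_j\xi_\omega=0$ otherwise. The passage from sets to subspaces is the leading term argument of Dvir and Shpilka \cite{DS}.

\begin{corollary}\label{cor:dim}
Every subspace $U\subset V_0$ satisfies
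$$
\sum_{j=1}^r\dim\big((U+T_jU)/U\big)\geq\frac h3\min\{\dim U,\ N^2-\dim U\}.
$$
\end{corollary}

\begin{proof}
The leading index of a non-zero vector is the largest $\omega$ in its support. Let $S=\lead(U)$ be the set of leading indices of vectors of $U$. Gaussian elimination gives $|S|=\dim U$. If a vector has leading index $\omega\in D_j$, then its image under $T_j$ has leading index $f_j(\omega)$, because $f_j$ is strictly increasing. So $\lead(U+T_jU)\supset S\cup f_j(S)$, and $\dim((U+T_jU)/U)\geq|f_j(S)\setminus S|$. Now apply Proposition \ref{prop:sets}.
\end{proof}

\subsection{Encoding by two permutations}

Consider the set
$$
\Xi_N=\Omega\times\ZZ_6\times\ZZ_{2r},\qquad n=|\Xi_N|=12rN^2,
$$
on which $z,u,v$ act through the first factor. Representing $\ZZ_{2r}$ by $1,\ldots,2r$, we define two more permutations:
$$
a(\omega,s,i)=(\omega,s,i+1),\qquad
b(\omega,s,i)=\begin{cases}(\pi_i(\omega),s,i),&1\leq i\leq r,\\
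(\omega,s+\mathbf 1_{D_{i-r}}(\omega),i),&r<i\leq2r.\end{cases}
$$

\begin{theorem}\label{thm:perm}
We have $az=za$, and the permutations $bz$ and $zb$ agree outside at most $24N$ points. Moreover, there is an absolute constant $c_0>0$ with the following property. Let $q\neq0$ be an integer with $3|q|\leq N$, and let $k$ be any field. If $a',b',z'$ are endomorphisms of a space $V'\supset k^{\Xi_N}$ and $z'$ commutes with $a'$ and $b'$, then
$$
\max\big\{\delta(a,a'),\ \delta(b,b'),\ \delta(z^q,z')\big\}\geq c_0\,n.
$$
\end{theorem}

\begin{proof}
Clearly $az=za$. The permutations $bz$ and $zb$ can differ only at points $(\omega,s,r+j)$ with $\mathbf 1_{D_j}(z\omega)\neq\mathbf 1_{D_j}(\omega)$. This requires $j\in\{d+1,d+2\}$, and then it occurs for at most two values of $y$ for each $x$. So there are at most $2\cdot2N\cdot6=24N$ such points.

Let $e$ be the maximum in the statement. We may assume that $k$ is algebraically closed. In any characteristic there is $\zeta\in k$ with $\zeta^6=1$ and $\zeta\neq1$. Let $V_0\subset k^{\Xi_N}$ be the subspace with basis
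$$
\xi_\omega=\sum_{s\in\ZZ_6}\zeta^{-s}\,(\omega,s,2r),\qquad\omega\in\Omega.
$$
The words $W_i=a^{2r-i}\,b\,a^i$ have length $2r+1$, and for $1\leq j\leq r$ they satisfy
$$
W_j\,\xi_\omega=\xi_{\pi_j(\omega)},\qquad W_{r+j}\,\xi_\omega=\zeta^{\mathbf 1_{D_j}(\omega)}\,\xi_\omega.
$$
Hence $(\zeta-1)^{-1}W_j(W_{r+j}-\Id)$ preserves $V_0$ and acts on it as $T_j$. Let $T_j'\in\End(V')$ be the same expression in $a',b'$. It commutes with $z'$, and Lemma \ref{lem:words} gives
$$
\delta(T_j,T_j')\leq\ell e,\qquad\text{where }\ell=4r+2.
$$

The operator $z^q$ permutes the basis $(\xi_\omega)$ with at most $|q|N$ cycles. Each cycle contributes at most one to the dimension of an eigenspace, so $\kappa(z^q|_{V_0})\leq|q|N\leq N^2/3$. Let $F$ be the first term of the kernel filtration of $z'$ such that $U=F\cap V_0$ has dimension at least $N^2/3$. By Lemma \ref{lem:filtration}(2), $\dim U\leq2N^2/3+e$. Thus
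$$
\min\{\dim U,\ N^2-\dim U\}\geq N^2/3-e.
$$

The operators $T_j$ and $T_j'$ agree on a subspace of $U$ of codimension at most $\ell e$. Since $T_j$ preserves $V_0$ and $T_j'$ preserves $F$, that subspace is sent into $U$. So $\dim((U+T_jU)/U)\leq\ell e$. Corollary \ref{cor:dim} now gives
$$
r\ell e\geq\frac h3\Big(\frac{N^2}{3}-e\Big).
$$
Therefore $e\geq hN^2/(9(r\ell+1))$, and we can take $c_0=h/(108\,r(r\ell+1))$.
\end{proof}

\begin{remark}
The matrices $a',b',z'$ need not be invertible. So the case $q=1$ shows that the algebra $k\langle x,y\rangle\otimes k[z]$ is not rank-stable in the sense of \cite{BBG}, for any field $k$.
\end{remark}

\section{Unstable groups}\label{sec:groups}

\subsection{A general criterion}

Consider the group
$$
G=\big\langle\ga,\gb,\gu,\gv,\gz\ \big|\ \gz\text{ is central},\ [\gv,\gu]=\gz\big\rangle.
$$
The generators $\gu,\gv$ will be needed only for closed $3$-manifolds.

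\begin{proposition}\label{prop:criterion}
Let $\G_0$ be a finite index subgroup of $\G$, and let $\varphi:\G_0\to G$ be a homomorphism. Suppose that there are $\alpha,\beta,\gamma\in\G_0$ such that $\gamma$ commutes with $\alpha$ and $\beta$, and
$$
\varphi(\alpha)=\ga,\qquad\varphi(\beta)=\gb,\qquad\varphi(\gamma)=\gz^q,\quad q\neq0.
$$
Then $\G$ is strongly unstable.
\end{proposition}

\begin{proof}
Represent each $g\in G$ by a word, using the obvious ones for $\ga$, $\gb$ and $\gz^q$. For $N\geq3|q|$, let $\tau_N(g)\in\Sym(\Xi_N)$ be the value of this word at $a,b,u,v,z$. The defining relations of $G$ hold outside $24N$ points. Hence, for fixed $g$ and $g'$, the permutations $\tau_N(gg')$ and $\tau_N(g)\tau_N(g')$ agree outside $O(N)$ points. So $(\tau_N)$ is an asymptotic action.

We induce $\tau_N\circ\varphi$ to $\G$. Let $\mathcal T$ be a set of representatives of $\G/\G_0$ containing $1$. For $g\in\G$ and $t\in\mathcal T$, write $gt=(g\cdot t)\,c(g,t)$ with $g\cdot t\in\mathcal T$ and $c(g,t)\in\G_0$. Define
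$$
\sigma_N(g)(t,x)=\big(g\cdot t,\ \tau_N(\varphi(c(g,t)))\,x\big),\qquad(t,x)\in\mathcal T\times\Xi_N.
$$
Since $c(gg',t)=c(g,g'\cdot t)\,c(g',t)$, this is an asymptotic action of $\G$. The elements $\alpha,\beta,\gamma$ preserve $\{1\}\times\Xi_N$ and act on it as $a,b,z^q$.

Let $\rho$ be a representation of $\G$ on a space containing $k^{\mathcal T\times\Xi_N}$. Then $\rho(\gamma)$ commutes with $\rho(\alpha)$ and $\rho(\beta)$, so Theorem \ref{thm:perm} applies to these operators and to the subspace $k^{\{1\}\times\Xi_N}$. Definition \ref{def:strong} holds with $E=\{\alpha,\beta,\gamma\}$ and the constant $c_0/|\mathcal T|$.
\end{proof}

We will use M. Hall's theorem \cite{Hall}: a finitely generated subgroup of a finitely generated free group is a free factor, and hence a retract, of a subgroup of finite index.

\begin{corollary}\label{cor:criterion}
Let $\G_0$ be a finite index subgroup of $\G$, with homomorphisms $\psi:\G_0\to\FF$ to a finitely generated free group and $\chi:\G_0\to\ZZ$. Suppose that $\gamma\in\G_0$ centralizes a subgroup $H\subset\G_0$, that $\psi(H)$ is non-abelian, and that $\chi(\gamma)\neq0$. Then $\G$ is strongly unstable.
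\end{corollary}

\begin{proof}
The commutator subgroup of a non-abelian free group is non-abelian. So there are $\alpha,\beta\in[H,H]$ whose images under $\psi$ do not commute. These images freely generate a copy of $\FF_2$, and some finite index subgroup $\FF'\subset\FF$ retracts onto it. We have $\psi(\gamma)=1$, since a non-abelian subgroup of a free group has trivial centralizer. Also $\chi(\alpha)=\chi(\beta)=0$. On $\psi^{-1}(\FF')$, the retraction and $\chi$ define a homomorphism to $\FF_2\times\ZZ$. Composing with the natural map to $G$, we get $\alpha\mapsto\ga$, $\beta\mapsto\gb$ and $\gamma\mapsto\gz^{\chi(\gamma)}$. Proposition \ref{prop:criterion} applies.
\end{proof}

\subsection{Products, torus knots and braids}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
In each case we give the data of Corollary \ref{cor:criterion}.
\begin{itemize}
\item For $\Sigma\times\Lambda$, take finite index subgroups with surjections $\psi:\Sigma_0\to\FF_2$ and $\chi:\Lambda_0\to\ZZ$. Let $\G_0=\Sigma_0\times\Lambda_0$ and $H=\Sigma_0$, and choose $\gamma\in\Lambda_0$ with $\chi(\gamma)=1$.
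\item For $\langle x,y\,|\,x^p=y^q\rangle$, the element $\gamma=x^p$ is central, and the quotient by it is $\ZZ_p*\ZZ_q$. The kernel of $\ZZ_p*\ZZ_q\to\ZZ_p\times\ZZ_q$ is free of rank $(p-1)(q-1)\geq2$. Let $\G_0=H$ be its preimage and let $\psi$ be the quotient map. Define $\chi$ by $x\mapsto q$, $y\mapsto p$.
\item For $B_l$, let $\G_0=H$ be the pure braid group $P_l$. Forgetting strands gives a surjection $P_l\to P_3\cong\FF_2\times\ZZ$, and we let $\psi$ be its first component. Let $\gamma$ be the full twist, which is central, and let $\chi$ be the exponent sum.\qedhere
\end{itemize}
\end{proof}

\subsection{Subgroups of right-angled Artin groups}

The following lemma rests on standard separability arguments.

\begin{lemma}\label{lem:raag}
Let $A$ be a finitely generated right-angled Artin group and let $H\subset A$ be a non-trivial free subgroup. There are a finite index subgroup $A_1\subset A$ and a homomorphism $\psi$ from $A_1$ to a finitely generated free group such that $\psi(H\cap A_1)$ is non-trivial, and is non-abelian if $H$ is non-abelian.
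\end{lemma}

\begin{proof}
We use induction on the number of vertices of the defining graph. Fix a vertex. Let $A_0$ be the subgroup generated by the other vertices, and let $C\subset A_0$ be the subgroup generated by its neighbours. The presentation of $A$ shows that
$$
A\cong\FF(A_0/C)\rtimes A_0,
$$
where $\FF(A_0/C)$ is the free group on the set of left cosets. If the projection $A\to A_0$ is injective on $H$, apply the induction hypothesis to the image of $H$ and pull back.

Otherwise, $H\cap\FF(A_0/C)$ is a non-trivial normal subgroup of $H$. Choose in it a non-trivial element or, if $H$ is non-abelian, two elements that do not commute. They involve finitely many cosets $g_1C,\ldots,g_lC$. The subgroup $C$ is a retract of the residually finite group $A_0$, so it is closed in the profinite topology. Hence there is a finite index normal subgroup $K\subset A_0$ such that the cosets $g_iKC$ are distinct. As $K$ acts trivially on $A_0/KC$, there is a homomorphism
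$$
\psi:A_1=\FF(A_0/C)\rtimes K\longrightarrow\FF(A_0/KC)
$$
that kills $K$ and sends $gC$ to $gKC$. It is injective on the subgroup generated by $g_1C,\ldots,g_lC$, which contains the chosen elements.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Some finite index subgroup of $\G$ lies in a right-angled Artin group $A$, which we can take finitely generated. This subgroup contains a product $H\times\langle\gamma\rangle$, with $H$ non-abelian free and $\gamma$ of infinite order.

Apply Lemma \ref{lem:raag} to $H$ to obtain $\psi$. Apply it also to $\langle\gamma\rangle$, and then use Hall's theorem on the resulting infinite cyclic subgroup of a free group. This gives a homomorphism $\chi$ from a finite index subgroup of $A$ to $\ZZ$ that is non-zero on a power of $\gamma$. Let $\G_0$ be the finite index subgroup of $\G$ on which both $\psi$ and $\chi$ are defined. Replace $H$ by $H\cap\G_0$ and $\gamma$ by a power lying in $\G_0$. The group $\psi(H)$ is still non-abelian, as it has finite index in a non-abelian free group. So Corollary \ref{cor:criterion} applies.
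\end{proof}

\subsection{Three-manifold groups}

We refer to \cite{AFW} for geometrization and the JSJ decomposition. By a graph manifold we mean one whose JSJ pieces are all Seifert fibered, and which is neither a Seifert manifold nor a Sol manifold.

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
As $\pi_1(M)$ contains $\FF_2\times\ZZ$, the manifold is neither hyperbolic nor Sol. Suppose that $M$ has a hyperbolic JSJ piece, or is a graph manifold with boundary. Then $\pi_1(M)$ is virtually special by the theorems of Przytycki and Wise \cite{PW2,PW1}, so it has a finite index subgroup that embeds in a right-angled Artin group \cite{HW}. The same holds for a Seifert manifold with boundary, whose group is virtually the product of a free group and $\ZZ$. These cases follow from item (3). Two cases remain, and in both we use that $[\gv^l,\gu]=\gz^l$ in $G$.

\smallskip
\emph{Closed Seifert manifolds.} The base orbifold is hyperbolic, because $\pi_1(M)$ is not virtually solvable. So $M$ is finitely covered by an orientable circle bundle over a closed orientable surface of genus $g\geq3$. The group of this cover is
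$$
\Big\langle x_1,y_1,\ldots,x_g,y_g,\gamma\ \Big|\ \gamma\text{ is central},\ \prod_i[x_i,y_i]=\gamma^l\Big\rangle
$$
for some $l\in\ZZ$. Send $x_1\mapsto\ga$, $x_2\mapsto\gb$, $x_g\mapsto\gv^l$, $y_g\mapsto\gu$, $\gamma\mapsto\gz$, and the other generators to $1$. This is a homomorphism to $G$, and Proposition \ref{prop:criterion} applies.

\smallskip
\emph{Closed graph manifolds.} By Luecke and Wu \cite{LW}, there is a finite cover in which every JSJ piece is a product $\Sigma\times S^1$, with $\Sigma$ orientable of genus at least $2$. Pass further to the double cover dual to a vertical torus over a non-separating curve of one of the surfaces $\Sigma$. We obtain a cover $M_0$ of the same form, with a distinguished piece of genus at least $3$. Orient the fiber of each piece.

In a JSJ torus $T$ of $M_0$, the fibers from the two sides are linearly independent, so they span a finite index subgroup of $\pi_1(T)\cong\ZZ^2$. Let $q>0$ be a common multiple of these indices. For each $T$ there is then a homomorphism $\chi_T:\pi_1(T)\to\ZZ$ that takes the value $q$ on both fibers.

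The group of a piece has the presentation
$$
\Big\langle x_1,y_1,\ldots,x_g,y_g,c_1,\ldots,c_p,\gamma\ \Big|\ \gamma\text{ is central},\ \prod_i[x_i,y_i]\prod_jc_j=1\Big\rangle,
$$
where $c_j$ and $\gamma$ generate the group of the $j$-th boundary torus $T_j$. Put $l=-\sum_j\chi_{T_j}(c_j)$ and send
$$
\gamma\mapsto\gz^q,\qquad c_j\mapsto\gz^{\chi_{T_j}(c_j)},\qquad x_g\mapsto\gv^l,\qquad y_g\mapsto\gu.
$$
In the distinguished piece, send also $x_1\mapsto\ga$ and $x_2\mapsto\gb$. All remaining generators go to $1$. This defines a homomorphism to $G$ on each piece. On each torus $T$, the homomorphisms from the two sides both equal $\gz^{\chi_T}$. So they extend to $\pi_1(M_0)$, with the stable letters of the graph of groups sent to $1$. Proposition \ref{prop:criterion} applies to the elements $x_1,x_2,\gamma$ of the distinguished piece. This finishes the proof of Theorem \ref{thm:main}.
\end{proof}

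\end{document}
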